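\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,url}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}

\renewcommand{\wr}{\mathrm{wr}}
\newcommand{\ch}{\mathrm{ch}}

\begin{document}

\title[Colorings and injections]{Sidorenko's inequality, colorings\\ and injections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a uniform random proper $q$-coloring of a bipartite graph, two vertices
agree with probability at most $1/q$ if they lie in different parts, and at
least $1/q$ if they lie in the same part. This is the main theorem of a paper of
Csikv\'ari and Lin, and it implies Sidorenko's inequality for the target graph
$K_q$. We prove it with a single recoloring map, which is injective in the first
case and surjective in the second. Their inequalities for independent sets and
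Widom--Rowlinson configurations also follow from one injection each.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a graph with $n$ vertices and $e(H)$ edges, and let $G$ be a graph
with $v(G)$ vertices, loops allowed. Write $\hom(H,G)$ for the number of
adjacency preserving maps from $V(H)$ to $V(G)$. Sidorenko \cite{S} conjectured
that
\begin{equation}\label{eq:sid}
\hom(H,G)\geq v(G)^n\left(\frac{\hom(K_2,G)}{v(G)^2}\right)^{e(H)}
\end{equation}
whenever $H$ is bipartite. A counterexample was recently announced in \cite{O},
but the inequality does hold for several important targets $G$.

Csikv\'ari and Lin \cite{CL} established it for three of them. The complete
graph $K_q$ gives the number $\ch(H,q)$ of proper $q$-colorings. An edge with one
loop gives the number $i(H)$ of independent sets. The fully looped path on three
vertices gives the number $\wr(H)$ of \emph{Widom--Rowlinson configurations},
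that is, colorings of the vertices by red, white and blue without a red--blue
edge. Their main theorem concerns the first target.

\begin{Th}\label{col}
Let $q\geq 2$, let $u,v$ be vertices of a bipartite graph $H=(A,B,E)$, and choose
$c$ uniformly among the proper $q$-colorings of $H$. Then
\begin{align*}
\mathbb{P}(c(u)=c(v))&\leq 1/q\quad\text{if $u$ and $v$ lie in different parts,}\\
\mathbb{P}(c(u)=c(v))&\geq 1/q\quad\text{if $u$ and $v$ lie in the same part.}
\end{align*}
For a non-edge $e=uv$ between the parts, the first inequality is equivalent to
\begin{equation}\label{eq:col}
\frac{\ch(H+e,q)}{\ch(H,q)}\geq\frac{q-1}{q}.
\end{equation}
\end{Th}

\begin{Cor}\label{colcount}
If $q\geq 2$ and $H$ is bipartite, then $\ch(H,q)\geq q^n(1-1/q)^{e(H)}$. If $H$
has $\varepsilon n$ vertex disjoint cycles of length at most $\ell$, the bound
can be multiplied by $(1+(q-1)^{1-\ell})^{\varepsilon n}$.
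\end{Cor}

The two correlation inequalities appear earlier in work of Ferreira and Sokal
\cite[Appendix~A]{FS} on the antiferromagnetic Potts model, where they are
obtained by applying Griffiths' first inequality to an embedded Ising model. The
proof in \cite{CL} is elementary. It uses the symmetry of the colors to pass to a
comparison of four events involving the colors $1$ and $2$. It then conditions on
the positions of all other colors, and analyzes the conditional distribution by
flipping two-colored components, the \emph{Kempe chains} of \cite{K}. Peled and
Spinka \cite{PS} also point to Kempe chains in their discussion of positive
correlations within one part.

The proof given here keeps Kempe's interchange, which is not new, and removes the
steps around it. There is no reduction by symmetry, no conditioning, and no
auxiliary two-color model to analyze. We take a coloring in which $u$ and $v$
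agree, and give $v$ each of the $q$ colors in turn. This produces every coloring
at most once if $u$ and $v$ lie in different parts, and at least once if they lie
in the same part, which is exactly the theorem. The recoloring in the second case
is the one behind the lemma of Fonlupt and Uhry \cite{FU} that contracting an
even pair preserves the chromatic number.
\bigskip

The other results of \cite{CL} hold for all graphs $H$. We prove them on the same
pattern: start from a configuration that violates an edge, and prescribe new
states at the ends of that edge.

\begin{Th}\label{ind}
Every edge $e$ of a graph $H$ satisfies $i(H)\geq\frac34\, i(H-e)$.
\end{Th}

\begin{Cor}\label{indcount}
Every graph $H$ satisfies $i(H)\geq 2^n(3/4)^{e(H)}$. For connected $H$,
$$i(H)>\frac34\left(\frac{1+\sqrt5}{3}\right)^n2^n\left(\frac34\right)^{e(H)}.$$
\end{Cor}

\begin{Th}\label{widom}
Every edge $e$ of a graph $H$ satisfies $\wr(H)\geq\frac79\,\wr(H-e)$.
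\end{Th}

\begin{Cor}\label{widomcount}
Every graph $H$ satisfies $\wr(H)\geq 3^n(7/9)^{e(H)}$. For connected $H$,
$$\wr(H)>\frac{14}{15}\left(\frac{3(1+\sqrt2)}{7}\right)^n3^n
\left(\frac79\right)^{e(H)}.$$
\end{Cor}

In \cite{CL} the last bound has the slightly smaller constant $9/10$ and rests on
an entropy estimate for trees. Deleting a leaf turns out to be enough. The tree
bounds that we need also follow from the fact that paths minimize $i$ and $\wr$
among trees of a given order, due to Prodinger and Tichy \cite{PT} and to Engbers
and Galvin \cite{EG}, respectively. None of the cited results is used in our
proofs.
\bigskip

\noindent\textbf{Notation.} Apart from the targets above, graphs are finite and
simple, and connected graphs are nonempty. We put $[q]=\{1,\dots,q\}$. The graphs
$H+e$, $H-e$ and $H-x$ arise from $H$ by adding the edge $e$, deleting the edge
$e$, and deleting the vertex $x$.
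\bigskip

\noindent\textbf{Plan of the paper.} Section~2 contains the whole proof of
Theorem~\ref{col} and of its corollary. Sections~3 and~4 treat independent sets
and Widom--Rowlinson configurations. Section~5 records two further consequences
of the recoloring map.

\section{Colorings}

\begin{proof}[Proof of Theorem~\ref{col}]
Let $\mathcal C$ be the set of proper $q$-colorings of $H$. For $c\in\mathcal C$
and a color $j\neq c(v)$, let $K$ be the component of $v$ in the subgraph induced
by the vertices of colors $c(v)$ and $j$, and let $c^j$ arise by interchanging
these two colors on $K$. For $j=c(v)$ put $c^j=c$. The coloring $c^j$ is proper,
since no neighbor of $K$ outside $K$ has either color. The interchange preserves
the two-colored subgraph, so repeating it undoes it. Thus
$$c^j(v)=j\qquad\text{and}\qquad (c^j)^{c(v)}=c.$$
Let $\mathcal S=\{c\in\mathcal C: c(u)=c(v)\}$, and consider
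$$\Phi:\mathcal S\times[q]\to\mathcal C,\qquad \Phi(c,j)=c^j.$$

\emph{If $u$ and $v$ lie in different parts, then $\Phi$ is injective.} Let
$d=c^j$ with $c\in\mathcal S$. The vertex $u$ is not recolored, because a
two-colored path whose ends have the same color has even length. So $d(u)=c(v)$,
and $d$ determines both $j=d(v)$ and $c=d^{d(u)}$.

\emph{If $u$ and $v$ lie in the same part, then $\Phi$ is surjective.} Given
$d\in\mathcal C$, let $c=d^{d(u)}$. The vertex $u$ is not recolored, because a
two-colored path whose ends have different colors has odd length. So
$c\in\mathcal S$, and $d=c^{d(v)}$.

Hence $q|\mathcal S|\leq|\mathcal C|$ in the first case and
$q|\mathcal S|\geq|\mathcal C|$ in the second. The equivalence with
\eqref{eq:col} holds because $\ch(H+uv,q)=|\mathcal C|-|\mathcal S|$.
\end{proof}

As in \cite{CL}, all three corollaries are obtained by adding edges one at a time
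to a suitable spanning subgraph.

\begin{proof}[Proof of Corollary~\ref{colcount}]
Put $R(F)=\ch(F,q)\,q^{-v(F)}(1-1/q)^{-e(F)}$. By \eqref{eq:col} we have
$R(H)\geq R(F)$ for each spanning subgraph $F$ of $H$. The function $R$ is
multiplicative over components, and $R(K_1)=1$. The adjacency matrix $M$ of $K_q$
has eigenvalues $q-1,-1,\dots,-1$, so a cycle of even length $t\leq\ell$ has
$\operatorname{tr}M^t=(q-1)^t+(q-1)$ proper colorings. Therefore
$R(C_t)\geq 1+(q-1)^{1-\ell}$. For the first bound let $F$ have no edges, and for
the second let it have just the edges of the given cycles.
\end{proof}

\section{Independent sets}

\begin{proof}[Proof of Theorem~\ref{ind}]
Let $e=uv$, and let $\mathcal S$ be the family of independent sets of $H-e$ that
contain both $u$ and $v$. The sets $I\setminus U$ with $I\in\mathcal S$ and
$U\subseteq\{u,v\}$ are distinct and independent in $H-e$. Hence
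$4|\mathcal S|\leq i(H-e)$, and
$i(H)=i(H-e)-|\mathcal S|\geq\frac34\,i(H-e)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{indcount}]
For the first bound, start from the edgeless graph and apply Theorem~\ref{ind} to
each added edge.

Let $\varphi=(1+\sqrt5)/2$, so that $\varphi^2=\varphi+1$. We claim that a forest
$F$ on $k$ vertices has $i(F)\geq\varphi^k$, strictly if $k\geq1$. If $F$ has no
edges, then $i(F)=2^k$. Otherwise $F$ has a leaf $x$ with neighbor $y$, and the
claim follows by induction from $i(F)=i(F-x)+i(F-x-y)$. Starting from a spanning
tree of a connected graph $H$, we get $i(H)>\varphi^n(3/4)^{e(H)-n+1}$, which is
the second bound.
\end{proof}

\section{Widom--Rowlinson configurations}

A \emph{cluster} of a configuration is a component of the subgraph induced by the
non-white vertices. Each cluster is entirely red or entirely blue. Whitening a
vertex gives another configuration, and so does reversing the color of a cluster.
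Both operations also underlie the argument in \cite{CL}.

\begin{proof}[Proof of Theorem~\ref{widom}]
Let $e=uv$, and let $\mathcal S$ be the set of configurations of $H-e$ in which
$u$ is red and $v$ is blue. In $c\in\mathcal S$ the clusters of $u$ and $v$ are
distinct. So we can give $(u,v)$ any of the nine pairs of colors: at each of the
two vertices we do nothing, whiten the vertex, or reverse its cluster.

The result shows which pair was chosen, and it also determines $c$. Indeed, the
white vertices of $c$ are the white vertices of the result other than $u$ and
$v$. This identifies the clusters of $c$. Those of $u$ and $v$ were red and blue,
and the others have not changed. Hence $9|\mathcal S|\leq\wr(H-e)$. By the
symmetry between red and blue,
$\wr(H)=\wr(H-e)-2|\mathcal S|\geq\frac79\,\wr(H-e)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{widomcount}]
The first bound again comes from the edgeless graph.

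Let $\lambda=1+\sqrt2$, so that $\lambda^2=2\lambda+1$. We claim that a forest
$F$ on $k\geq1$ vertices has $\wr(F)>\frac65\lambda^k$. This holds for edgeless
forests as $3>\frac65\lambda$, and for $K_2$ as $7>\frac65\lambda^2$. Otherwise
$k\geq3$, and $F$ has a leaf $x$ with neighbor $y$. A configuration of $F-x$
extends to $x$ in three ways if $y$ is white, and in two ways if not. Thus
$$\wr(F)=2\,\wr(F-x)+\wr(F-x-y),$$
and the claim follows by induction. Starting from a spanning tree of a connected
graph $H$, we get $\wr(H)>\frac65\lambda^n(7/9)^{e(H)-n+1}$, which is the second
bound.
\end{proof}

\section{Concluding remarks}

The proof of Theorem~\ref{col} uses bipartiteness only for the parity of a
$u$--$v$ path in $K$, and a shortest such path is induced in $H$. So it applies
to any $q$-colorable graph: $\mathbb P(c(u)=c(v))$ is at most $1/q$ if all
induced $u$--$v$ paths have odd length, and at least $1/q$ if they all have even
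length. The second statement is a counting version of the lemma of Fonlupt and
Uhry.

The map $\Phi$ also gives the exact error in Theorem~\ref{col}. Let $H$ be
bipartite and $u\neq v$. Let $X(d)$ be the number of unordered pairs of colors
for which some $u$--$v$ path uses only these two colors in $d$. Equivalently,
$X(d)$ counts the colors $j$ with $d^j(u)\neq d(u)$. The preimages of $d$ under
$\Phi$ are the pairs $(d^j,d(v))$ with $d^j(u)=j$. If $u$ and $v$ lie in
different parts, only $j=d(u)$ can recolor $u$, so $d$ has $1-X(d)$ preimages. If
they lie in the same part, $j=d(u)$ never recolors $u$, and every $j$ that does
recolor $u$ gives it the color $j$. So $d$ has $1+X(d)$ preimages. Summing over
$d$, we obtain
$$\mathbb P(c(u)=c(v))=\frac{1\pm\mathbb E\,X(c)}{q},$$
with the plus sign for the same part and the minus sign for different parts.
Since $H$ has a proper coloring with only two colors, the inequalities of
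Theorem~\ref{col} are strict precisely when $u$ and $v$ lie in the same component
of $H$.

\end{document}
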